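\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[The twisted arithmetic Siegel--Weil formula]
{A short proof of the twisted arithmetic Siegel--Weil formula on $X_0(N)$}
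\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For square-free $N$, Du and Yang expressed the pairing of twisted arithmetic
Heegner divisors on $\mathcal X_0(N)$ with the metrized Hodge bundle as a value
of an Eisenstein series of weight $3/2$. We give a short proof, based on Poisson
summation in one variable and the classical Kronecker limit formula of level one.
The proof also shows that the constant term of their arithmetic theta function
must be corrected by an explicit constant.
\end{abstract}

\maketitle

\section{Introduction}

An arithmetic Siegel--Weil formula, in the sense of Kudla, expresses heights of
special cycles through an Eisenstein series. For Shimura curves it is due to
Kudla, Rapoport and Yang \cite{KRY}. The formula of Kudla and Yang for $X_0(1)$
appears in \cite{Ya} and was reproved with a theta lift by Bruinier and Funke
\cite{BF}. Du and Yang \cite{DY1} treated square-free level. In all these cases
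the heights are coefficients of a derivative. If the Heegner divisors are twisted
by a genus character, as in \cite{BO}, a value of the Eisenstein series appears
instead. This was found by Alfes and Ehlen \cite[Section 6]{AE} for $N=1$ and by
Du and Yang \cite{DY2} for square-free $N$. This note gives a simpler proof of the
latter result.

Throughout, $N$ is square-free. Let $V$ be the space of rational $2\times2$
matrices of trace zero, with $Q(w)=N\det w$ and with $\SL_2$ acting by
conjugation. Write
\[
[a,b,c]=\begin{pmatrix} b/2N&-a/N\\ c&-b/2N\end{pmatrix},\qquad
L^\sharp=\{[a,b,c]:a,b,c\in\Z\}.
\]
This is the dual of the even lattice $L\subset L^\sharp$ defined by $2N\mid b$, so
$L^\sharp/L\cong\Z/2N\Z$. Put $L_\mu[n]=\{w\in\mu+L:Q(w)=n\}$. If $Q(w)>0$, let
$z(w)\in\HH$ be the root of $Ncz^2-bz+a$.

Let $\Delta>1$ be a fundamental discriminant with $\Delta\equiv r^2\pmod{4N}$. Put
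$\eps=\left(\frac{\Delta}{\cdot}\right)$ and
$\Lambda(\eps,s)=\pi^{-s/2}\Gamma(s/2)L(\eps,s)$. Dirichlet's class number formula
reads
\begin{equation}\label{kappa}
\kappa:=\sqrt\Delta\,\Lambda(\eps,1)=\sqrt\Delta\,L(\eps,1)=h(\Delta)\log u_\Delta ,
\end{equation}
where $h(\Delta)$ is the narrow class number of $\Q(\sqrt\Delta)$ and $u_\Delta>1$
is its fundamental totally positive unit.

Let $\chi_\Delta$ be the genus character of \cite{GKZ}. For $\mu\in L^\sharp/L$
and $0<n\in Q(\mu)+\Z$, the twisted Heegner divisor is
\[
Z_{\Delta,r}(n,\mu)=\sum_{w\in\Gamma_0(N)\backslash L_{r\mu}[\Delta n]}
\frac{2\chi_\Delta(w)}{|\Gamma_0(N)_w|}\,z(w).
\]
Let $\mathcal Z_{\Delta,r}(n,\mu)$ be its Zariski closure in the integral model
(see Section \ref{sec:pairing}). Both are zero for $n\le0$. Let
$\Xi_{\Delta,r}(n,\mu,v)$ be the twisted Kudla Green function \eqref{Xi}.

\begin{definition}\label{def}
For $\tau\in\HH$, put $v=\Im\tau$ and $q^n=e(n\tau)=e^{2\pi in\tau}$, and set
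\begin{align*}
\widehat{\mathcal Z}_{\Delta,r}(n,\mu,v)
&=\bigl(\mathcal Z_{\Delta,r}(n,\mu),\ \Xi_{\Delta,r}(n,\mu,v)-2\kappa\,\delta_{n,0}\bigr),\\
\widehat\phi_{\Delta,r}(\tau)
&=\sum_{\mu\in L^\sharp/L}\ \sum_{n\in Q(\mu)+\Z}
\widehat{\mathcal Z}_{\Delta,r}(n,\mu,v)\,q^ne_\mu ,
\end{align*}
where $(e_\mu)$ is the standard basis of $\C[L^\sharp/L]$.
\end{definition}

Let $\Gamma'$ be the metaplectic cover of $\SL_2(\Z)$, and let $\Gamma'_\infty$ be
the preimage of $\mat1{\Z}01$. As in \cite[Section 3]{DY2}, the cosets
$\Gamma'_\infty\backslash\Gamma'$ correspond to coprime pairs $(c,d)$. With the
weight $3/2$ slash operator of Section \ref{sec:weil}, put for $\Re s>3/2$
\begin{align*}
E_L(\tau,s)&=\sum_{\gamma'\in\Gamma'_\infty\backslash\Gamma'}
\bigl(v^{\frac{s-1}2}e_0\bigr)\big|\gamma',\\
\mathcal E_L(\tau,s)&=-\frac s4\,\pi^{-s-1}\Gamma(s)\zeta(2s)
\prod_{p\mid N}(1-p^{-2s})\cdot N^{\frac{1+3s}2}E_L(\tau,s).
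\end{align*}
The continuation to $s=1$ will come out of the proof. Let $\widehat\omega_N$ be
the metrized Hodge bundle and $\varphi$ Euler's function. We prove the main
theorem of Du and Yang \cite[Theorem 1.2]{DY2} in the following form.

\begin{theorem}\label{main}
For every square-free $N$ and every fundamental discriminant $\Delta>1$ with
$\Delta\equiv r^2\pmod{4N}$, one has $\deg\widehat\phi_{\Delta,r}(\tau)=0$ and
\[
\langle\widehat\phi_{\Delta,r}(\tau),\widehat\omega_N\rangle
=\frac{h(\Delta)\log u_\Delta}{\varphi(N)}\,\mathcal E_L(\tau,1).
\]
\end{theorem}

\begin{remark}
Two corrections to the statement in \cite{DY2} are built in. First, $h(\Delta)$
and $u_\Delta$ must be read in the narrow sense. The proof in \cite{DY2} also
arrives at $\sqrt\Delta\Lambda(\eps,1)$, which is twice the ordinary class number
times the regulator. Second, the term $-2\kappa\delta_{n,0}$ is absent from
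\cite{DY2}, whose Theorem 4.5 asserts that every $\Xi_{\Delta,r}(n,\mu,v)$
vanishes at the cusps. This fails for $n=0$, and the extra term restores it.
Without that term the formula is false in its constant coefficient, and only there
(Remark \ref{rem:const}).
\end{remark}

The proof has two steps. The first computes the twisted theta lift $I_{\Delta,r}$
on $X_0(N)$ of the \emph{level one} Eisenstein series
\[
E^*(z,s)=\pi^{-s}\Gamma(s)\zeta(2s)
\sum_{\gamma\in\Gamma_\infty\backslash\SL_2(\Z)}\Im(\gamma z)^s,
\qquad \Gamma_\infty=\pm\mat1{\Z}01 .
\]

\begin{theorem}\label{lift}
For $\Delta$ as above, and also for $\Delta=1$,
\[
I_{\Delta,r}(\tau,E^*(\cdot,s))
=\frac{\Delta^{s/2}\Lambda(\eps,s)}{\prod_{p\mid N}(p^s-1)}\,\mathcal E_L(\tau,s).
\]
\end{theorem}

The second step describes the Green functions at the boundary.

\begin{theorem}\label{green}
For $\Delta>1$, the function $\Xi_{\Delta,r}(n,\mu,v)$ is smooth at every cusp of
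$X_0(N)$, and its value there is $2\kappa\,\delta_{n,0}$.
\end{theorem}

Given Theorem \ref{green}, the two identities of Theorem \ref{main} are the residue
and the constant term of Theorem \ref{lift} at $s=1$.

The idea of lifting an Eisenstein series and applying a Kronecker limit formula is
due to Bruinier and Funke \cite{BF}, and is also used in \cite{AE,DY1,DY2}. We
simplify \cite{DY2} in three places.
\begin{enumerate}
\item We use $\eta^{24}$ at every level. This removes the generalized Delta
function $\Delta_N$, the computation of its divisor, and the Kronecker limit
formula for $\Gamma_0(N)$, all of which \cite{DY2} takes from \cite{DY1}. The bad
fibres appear only in Proposition \ref{compare}, which checks that $\eta^{24}$ and
$\Delta_N$ define the same pairing.
\item One Poisson summation proves Theorem \ref{green} for all $n$. It replaces the
singular asymptotics of the untwisted Green functions \cite[Theorem 5.1]{DY1}, and
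the auxiliary covering, orbit counts and three cases of \cite[Section 4]{DY2}.
\item We do not quote the Poincar\'e series expansion of the theta kernel
\cite[Proposition 3.1]{Al}. We get it by comparing exponents after a partial
Fourier transform. The transform itself is standard; see \cite[Section 5]{Bo} and
\cite[Section 2]{DY1}.
\end{enumerate}
Apart from classical facts, we use only the invariance properties of
$\chi_\Delta$, the transformation law of the theta kernel, and Kudla's Green
equation on $\HH$. No result of \cite{DY1} or \cite{DY2} is assumed. The separate
modularity theorem of \cite{DY2} is not discussed.

Section \ref{sec:setup} fixes notation. Theorems \ref{lift}, \ref{green} and
\ref{main} are proved in Sections \ref{sec:lift}, \ref{sec:green} and
\ref{sec:arith} respectively.

\section{Basic set-up}\label{sec:setup}

In this section and the next we also allow $\Delta=1$. In that case $\eps$ and
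$\chi_\Delta$ are identically $1$, including at $0$.

\subsection{The Weil representation}\label{sec:weil}
Elements of $\Gamma'$ are pairs $\gamma'=(\gamma,\phi)$ with
$\gamma=\mat{*}{*}cd\in\SL_2(\Z)$ and $\phi(\tau)^2=c\tau+d$. The Weil
representation $\rho_L$ is the unitary representation given on the standard
generators by
\[
\rho_L(T)e_\mu=e(Q(\mu))e_\mu,\qquad
\rho_L(S)e_\mu=\frac{e(1/8)}{\sqrt{2N}}\sum_{\mu'}e(-(\mu,\mu'))e_{\mu'} .
\]
We write $(f|\gamma')(\tau)=\phi(\tau)^{-3}\rho_L(\gamma')^{-1}f(\gamma\tau)$.

\subsection{The genus character}
For $w=[a,b,c]$ put $D=b^2-4Nac=-4NQ(w)$. Let $w\in L^\sharp$. Then
$\chi_\Delta(w)=0$ unless $D/\Delta$ is an integer which is a square modulo $4N$
and $\gcd(a,b,c,\Delta)=1$. In that case $\chi_\Delta(w)=\eps(m)$ for any $m$ prime
to $\Delta$ represented by a form $N_1aX^2+bXY+N_2cY^2$ with $N_1N_2=N$ and
$N_i>0$. This function is well defined, depends only on $w$ modulo $\Delta L$, and
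is invariant under $\Gamma_0(N)$ and the Atkin--Lehner involutions; see
\cite[Section I.2]{GKZ} and \cite[Section 3]{AE}. Put
\[
\psi_r(w)=\chi_\Delta(w)\sum_{\substack{\mu\in L^\sharp/L,\ w\in r\mu+L\\
Q(w)/\Delta\in Q(\mu)+\Z}}e_\mu ,
\]
and let $\psi_{r,\mu}(w)$ be its $\mu$-component.

As $N$ is square-free, $X_0(N)$ has exactly one cusp of each width $\ell\mid N$. It
is $\sigma_\ell\infty$, where $\sigma_\ell\in\SL_2(\Z)$ can be chosen so that
$W_\ell=\sigma_\ell\mat{\ell}001$ is an Atkin--Lehner matrix.

\begin{lemma}\label{psi}
\begin{enumerate}
\item $\psi_r([a,b,c])$ has period $\Delta$ in $a$.
\item $\psi_r([a,b,0])=\eps(a)\psi_r([1,b,0])$. This vanishes unless
$\Delta\mid b$, and $\psi_r([1,0,0])=e_0$.
\item For each $\ell\mid N$ there is $r_\ell$ with $r_\ell^2\equiv\Delta\pmod{4N}$
and $\psi_r(W_\ell wW_\ell^{-1})=\psi_{r_\ell}(w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
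(1) Adding $\Delta$ to $a$ changes $w$ by an element of $\Delta L$, and
$Q(w)/\Delta$ by the integer $c$.

(2) If $c=0$, the congruence conditions do not involve $a$. They force
$b^2/\Delta=\Delta(b/\Delta)^2$ to be an integer congruent to $0$ or $1$ modulo
$4$, so $\Delta\mid b$ because $\Delta$ is fundamental. Then
$\gcd(a,b,0,\Delta)=\gcd(a,\Delta)$, and $aX^2+bXY$ represents $a$. For the last
claim, $Q(\mu)\in\Z$ forces $\mu=0$ because $N$ is square-free.

(3) $W_\ell$ is an isometry of $L$. It therefore acts on the cyclic group
$L^\sharp/L$ by an integer $m$ with $m^2\equiv1\pmod{4N}$. Take $r_\ell=mr$.
\end{proof}

\subsection{Twisted Kudla--Millson theta function}
Put $M=N\Delta$. For $w=[a,b,c]\in V_\R$ and $z=x+iy\in\HH$, set
\[
A=a-bx+Ncx^2,\qquad B=b-2Ncx,\qquad P=\frac Ay+Ncy .
\]
Then $P$ is unchanged by $(w,z)\mapsto(gwg^{-1},gz)$ for $g\in\SL_2(\R)$, and
\begin{equation}\label{major}
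D=B^2-4NcA,\qquad P^2+\frac D2=\frac{A^2}{y^2}+\frac{B^2}2+N^2c^2y^2 .
\end{equation}
In these coordinates the Kudla--Millson function for $Q/\Delta$ and the twisted
theta kernel are
\begin{align*}
\Phi(w,\tau,z)&=\Bigl(\frac{vP^2}M-\frac1{2\pi}\Bigr)e^{-\pi vP^2/M}
e\Bigl(-\frac{D\bar\tau}{4M}\Bigr),\\
\Theta_{\Delta,r}(\tau,z)&=\sum_{w\in L^\sharp}\psi_r(w)\Phi(w,\tau,z).
\end{align*}
By \eqref{major}, $\Phi$ is a Schwartz function of $w$.

\begin{proposition}[{\cite[Proposition 4.1]{AE}}]\label{modular}
The function $\Theta_{\Delta,r}$ is $\Gamma_0(N)$-invariant in $z$. As a function
of $\tau$ it satisfies $\Theta_{\Delta,r}|\gamma'=\Theta_{\Delta,r}$ for all
$\gamma'\in\Gamma'$.
\end{proposition}

We use Poisson summation in the following form. If $f$ is a Schwartz function and
$\psi$ is a function on $\Z$ of period $\Delta$, then
\begin{equation}\label{poisson}
\sum_{a\in\Z}\psi(a)f(a)=\sum_{d\in\Z}\hat\psi(d)\int_\R f(a)\,e(ad/\Delta)\,da,
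\end{equation}
where $\hat\psi(d)=\Delta^{-1}\sum_{a\bmod\Delta}\psi(a)e(-ad/\Delta)$. By Gauss,
$\hat\eps=\eps/\sqrt\Delta$.

\section{Twisted theta lift}\label{sec:lift}

For a $\Gamma_0(N)$-invariant function $F$ of polynomial growth at the cusps, put
\[
I_{\Delta,r}(\tau,F)=\int_{\Gamma_0(N)\backslash\HH}F(z)\,
\Theta_{\Delta,r}(\tau,z)\,\frac{dx\,dy}{y^2}.
\]
Lemma \ref{psi}(3) gives
\begin{equation}\label{AL}
\Theta_{\Delta,r}(\tau,W_\ell z)=\Theta_{\Delta,r_\ell}(\tau,z),
\end{equation}
so convergence at all cusps follows from the next proposition.

\begin{proposition}\label{average}
As $y\to\infty$, one has $\Theta_{\Delta,r}(\tau,z)=O(e^{-Cy^2})$ for some $C>0$,
uniformly in $x$ and locally uniformly in $\tau$. Moreover
$\int_0^1\Theta_{\Delta,r}(\tau,x+iy)\,dx$ is independent of $r$ and equals
\begin{equation}\label{const}
-\frac{N^{3/2}y^3}{\Delta}\sum_{m\ge1}\eps(m)m^2
\sum_{\gamma'\in\Gamma'_\infty\backslash\Gamma'}
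\Bigl(v^{-3/2}e^{-\pi Nm^2y^2/(\Delta v)}e_0\Bigr)\Big|\gamma' .
\end{equation}
\end{proposition}

\begin{proof}
We apply \eqref{poisson} to the sum over $a$, with $b$ and $c$ fixed. By
\eqref{major} and $A=y(P-Ncy)$,
\[
\frac{ad}\Delta-\frac{D\bar\tau}{4M}
=\frac{(c\bar\tau+d)\,y\,(P-Ncy)}\Delta+\theta,
\qquad
\theta=\frac{d(bx-Ncx^2)}\Delta-\frac{B^2\bar\tau}{4M},
\]
and $\theta$ depends on neither $a$ nor $y$. Substitute $t=P\sqrt{v/M}$ and use
\[
\int_\R\Bigl(t^2-\frac1{2\pi}\Bigr)e^{-\pi t^2}e(t\xi)\,dt=-\xi^2e^{-\pi\xi^2},
\qquad \xi=y(c\bar\tau+d)\sqrt{\frac N{\Delta v}} .
\]
Since $(c\bar\tau+d)+2icv=c\tau+d$, the result is
\[
\int_\R\Phi([a,b,c],\tau,z)\,e(ad/\Delta)\,da
=-\frac{N^{3/2}(c\bar\tau+d)^2}{\Delta^{1/2}v^{3/2}}\;
y^3e^{-y^2\lambda_\nu(\tau)}e(\theta),
\]
where $\nu=(c,d)$ and $\lambda_\nu(\tau)=\pi N|c\tau+d|^2/(\Delta v)$. Writing
$\hat\psi_r(d;b,c)$ for the finite Fourier transform in $a$, we obtain
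\begin{align}
\Theta_{\Delta,r}(\tau,z)&=y^3\sum_{\nu\in\Z^2\setminus\{0\}}
e^{-y^2\lambda_\nu(\tau)}\,T_\nu(\tau,x),\label{expand}\\
T_\nu(\tau,x)&=-\frac{N^{3/2}(c\bar\tau+d)^2}{\Delta^{1/2}v^{3/2}}
\sum_{b\in\Z}\hat\psi_r(d;b,c)\,e(\theta).\notag
\end{align}
Here $\hat\psi_r$ is bounded and $|e(\theta)|=e^{-\pi vB^2/2M}$. So $T_\nu$ is
continuous and $O(|\nu|^2)$, uniformly in $x$ and locally uniformly in $\tau$. This
proves the decay.

Since $T_\nu$ does not depend on $y$, we can compare coefficients of exponentials
in \eqref{expand}. Suppose that $1$, $\Re\tau$ and $|\tau|^2$ are linearly
independent over $\Q$. Then $\lambda_\nu(\tau)$ determines $\nu$ up to sign. These
exponents tend to infinity, so letting $y\to\infty$ shows that the sum
\eqref{expand} determines its coefficients $U_\nu=T_\nu+T_{-\nu}$. Now
$\lambda_\nu(\gamma\tau)=\lambda_{\nu\gamma}(\tau)$, so Proposition \ref{modular}
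gives
\[
U_{\nu\gamma}=U_\nu|\gamma' .
\]
Such $\tau$ are dense, so this holds for all $\tau$. Each $\nu\ne0$ is uniquely
$(0,m)\gamma$ with $m\ge1$ and $\gamma'\in\Gamma'_\infty\backslash\Gamma'$. Hence
\[
\Theta_{\Delta,r}=\frac{y^3}2\sum_{m\ge1}\
\sum_{\gamma'\in\Gamma'_\infty\backslash\Gamma'}
\bigl(e^{-\pi Nm^2y^2/(\Delta v)}\,U_{(0,m)}\bigr)\big|\gamma' .
\]

For $c=0$, Lemma \ref{psi}(2) gives
$\hat\psi_r(d;b,0)=\Delta^{-1/2}\eps(d)\psi_r([1,b,0])$, which is supported on
$\Delta\mid b$. Also $e(\theta)$ depends on $x$ only through the factor
$e(dbx/\Delta)$. So only $b=0$ survives integration in $x$, and
\[
\int_0^1U_{(0,m)}\,dx=-\frac{2N^{3/2}}{\Delta v^{3/2}}\,\eps(m)m^2e_0 .
\]
This proves \eqref{const}.
\end{proof}

Recall that $s(s-1)E^*(z,s)$ is entire in $s$ and has polynomial growth at the
cusp, locally uniformly in $s$. Thus $I_{\Delta,r}(\tau,E^*(\cdot,s))$ is
meromorphic, and its Laurent coefficients are the lifts of those of $E^*$.

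\begin{proof}[Proof of Theorem \ref{lift}]
Let $\Re s>3/2$. Unfold along the double cosets
$\Gamma_\infty\sigma_\ell^{-1}\Gamma_0(N)$, replace $z$ by $\ell z$, and use
\eqref{AL}:
\begin{align*}
\frac{I_{\Delta,r}(\tau,E^*(\cdot,s))}{\pi^{-s}\Gamma(s)\zeta(2s)}
&=\sum_{\ell\mid N}\int_0^\infty\!\!\int_0^\ell
\Theta_{\Delta,r}(\tau,\sigma_\ell z)\,y^{s-2}\,dx\,dy\\
&=\sum_{\ell\mid N}\ell^s\int_0^\infty\!\!\int_0^1
\Theta_{\Delta,r_\ell}(\tau,z)\,y^{s-2}\,dx\,dy .
\end{align*}
Insert \eqref{const} and use
$\int_0^\infty y^{s+1}e^{-\lambda y^2}dy=\frac s4\Gamma(\frac s2)\lambda^{-1-s/2}$.
Termwise integration is allowed because $\zeta(s)$ and $E_L(\tau,s)$ converge
absolutely. Each double integral in the last line equals
\[
-\frac s{4\pi}N^{\frac{1-s}2}\Delta^{\frac s2}\Lambda(\eps,s)E_L(\tau,s).
\]
The theorem follows from the definition of $\mathcal E_L$ and the identity
\[
\sum_{\ell\mid N}\ell^s=N^{2s}\prod_{p\mid N}\frac{1-p^{-2s}}{p^s-1}.\qedhere
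\]
\end{proof}

For a modular form $f$ of weight $k$, put $\|f(z)\|=|f(z)|(c_1y)^{k/2}$. The
constant $c_1>0$ is fixed in \cite{DY2}, but its value will not matter.
Kronecker's first limit formula \cite[Chapter I]{Si} states that, for a constant
$c_0$,
\begin{equation}\label{kron}
E^*(z,s)=\frac1{2(s-1)}+c_0-\frac1{12}\log\|\eta^{24}(z)\|+O(s-1).
\end{equation}

\begin{corollary}\label{cor}
The series $\mathcal E_L(\tau,s)$ continues meromorphically and is holomorphic at
$s=1$. For $\Delta>1$,
\[
I_{\Delta,r}(\tau,1)=0,\qquad
-\frac1{12}I_{\Delta,r}(\tau,\log\|\eta^{24}\|)
=\frac\kappa{\varphi(N)}\,\mathcal E_L(\tau,1).
\]
\end{corollary}

\begin{proof}
Take $\Delta=r=1$ in Theorem \ref{lift}. At $s=1$ the left side has at most a
simple pole, and $\Lambda(\eps,s)$ has a simple pole. This gives the first claim.
For $\Delta>1$ the right side of Theorem \ref{lift} is therefore holomorphic at
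$s=1$, with value $\kappa\,\mathcal E_L(\tau,1)/\varphi(N)$. Now compare residues
and constant terms using \eqref{kron}.
\end{proof}

\section{Twisted Kudla Green function}\label{sec:green}

From now on $\Delta>1$, so $\eps(0)=\chi_\Delta(0)=0$. Put
$\beta_1(X)=\int_1^\infty e^{-Xt}\,dt/t$. For $n\in Q(\mu)+\Z$ define
\begin{align}
\Xi_{\Delta,r}(n,\mu,v)&=\sum_{0\ne w\in L_{r\mu}[\Delta n]}\chi_\Delta(w)\,
\beta_1\Bigl(\frac{\pi v(P^2+D)}M\Bigr),\label{Xi}\\
\omega_{\Delta,r}(n,\mu,v)&=q^{-n}\sum_{w\in L_{r\mu}[\Delta n]}\chi_\Delta(w)\,
\Phi(w,\tau,z)\,\frac{dx\,dy}{y^2}.\notag
\end{align}
In the notation of \cite{DY2}, $(P^2+D)/2M=R(w,z)_\Delta$. By \eqref{major} both
sums converge locally uniformly with all derivatives, the first away from the
points $z(w)$. Kudla \cite[Section 11]{Ku} showed that each term of the first sum
is a Green function on $\HH$ for $\chi_\Delta(w)z(w)$, or for $0$ if $n\le0$, with
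curvature the corresponding term of the second. Thus on $\Gamma_0(N)\backslash\HH$
\begin{equation}\label{current}
dd^c[\Xi_{\Delta,r}(n,\mu,v)]+\delta_{Z_{\Delta,r}(n,\mu)}
=[\omega_{\Delta,r}(n,\mu,v)].
\end{equation}
Theorem \ref{green} implies that \eqref{current} holds on all of $X_0(N)$.

\begin{proof}[Proof of Theorem \ref{green}]
The sum \eqref{Xi} can be taken over all $w\neq0$ in $L^\sharp$ with $D=-4Mn$,
with weights $\psi_{r,\mu}(w)$. By Lemma \ref{psi}(3) it suffices to treat the
cusp $\infty$. Call a function of period $1$ in $x$ \emph{negligible} if it and
each of its partial derivatives is $O(e^{-Cy^2})$ as $y\to\infty$, for some $C>0$.
Such a function extends smoothly by zero in the local parameter $e(z)$.

The terms with $c\ne0$ have a negligible sum. Indeed, $D$ is fixed, so $(b,c)$
determines $a$. By \eqref{major}, $P^2+D\ge N^2c^2y^2+B^2/2+D/2$, and the
derivatives of $P$ grow at most polynomially in $B,c,y$. Finally, $\beta_1(X)$ and
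its derivatives are $O(e^{-X})$ for $X\ge1$.

The terms with $c=0$ have $b^2=-4Mn$. By Lemma \ref{psi}(2) their sum is
$\sum_b\psi_{r,\mu}([1,b,0])\,G_b$, over at most two multiples $b$ of $\Delta$,
where
\[
G_b=\int_v^\infty\sum_{a\in\Z}\eps(a)
\exp\Bigl(-\frac{\pi t}M\Bigl(\frac{(a-bx)^2}{y^2}+b^2\Bigr)\Bigr)\frac{dt}t .
\]
Apply \eqref{poisson}. The term $d=0$ is absent because $\eps(0)=0$, so
\[
G_b=\sqrt N\,y\int_v^\infty\sum_{d\ne0}\eps(d)\,e\Bigl(\frac{dbx}\Delta\Bigr)
\exp\Bigl(-\frac{\pi Nd^2y^2}{\Delta t}-\frac{\pi b^2t}M\Bigr)\frac{dt}{t^{3/2}} .
\]
The same integral over $(0,v)$ is negligible, so we may integrate over
$(0,\infty)$ instead. If $b\ne0$, the formula
$\int_0^\infty e^{-X/t-Yt}\,t^{-3/2}dt=\sqrt{\pi/X}\,e^{-2\sqrt{XY}}$ gives
\[
2\sqrt\Delta\;\Re\sum_{d\ge1}\frac{\eps(d)}d\,e\Bigl(\frac{d|b|z}\Delta\Bigr).
\]
This is the real part of a convergent power series in $e(z)$ without constant
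term. If $b=0$, the substitution $t'=Ny^2/(\Delta t)$ and the usual theta integral
for $\Lambda(\eps,s)$ give
\[
2\sqrt\Delta\int_0^\infty\sum_{d\ge1}\eps(d)e^{-\pi d^2t'}\frac{dt'}{\sqrt{t'}}
=2\sqrt\Delta\,\Lambda(\eps,1)=2\kappa .
\]
The value $b=0$ occurs exactly when $n=0$. Then $\mu=0$ and
$\psi_{r,0}([1,0,0])=1$.
\end{proof}

\section{Twisted arithmetic theta function}\label{sec:arith}

\subsection{Intersection with the metrized Hodge bundle}\label{sec:pairing}
Let $\mathcal Y_0(N)\subset\mathcal X_0(N)$ be the integral models of \cite{KM},
and let $\omega_N$ be the Hodge bundle. Sections of $\omega_N^k$ are modular forms
of weight $k$, and $\widehat\omega_N$ carries the metric $\|\cdot\|$. The divisor
$Z_{\Delta,r}(n,\mu)$ is defined over $\Q(\sqrt\Delta)$ \cite[Section 5]{BO}, so
its closure is taken over the ring of integers of that field.

Let $f$ be a rational section of $\omega_N^k$ without zeros or poles on $\HH$. Let
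$(\mathcal Z,g)$ be an arithmetic divisor with curvature $\omega$, with $g$ smooth
at the cusps. Then $\deg(\mathcal Z,g)=\int\omega$, and the pairing of \cite{Kuhn}
used in \cite[Section 5]{DY2} is given by the usual star product:
\begin{multline}\label{pair}
k\,\langle(\mathcal Z,g),\widehat\omega_N\rangle
=(\mathcal Z\cdot\Div f)_{\mathrm{fin}}
+\frac12\sum_{\text{cusps }\mathfrak c}\ord_{\mathfrak c}(f)\,g(\mathfrak c)\\
-\int_{\Gamma_0(N)\backslash\HH}\log\|f\|\,\omega .
\end{multline}
As in \cite{DY2}, the archimedean terms are taken at the one given embedding
$\Q(\sqrt\Delta)\subset\C$. Since only one of the two real places is used, the
section $f$ has to be specified. We take $f=\eta^{24}$. Proposition \ref{compare}
shows that the section used in \cite{DY2} gives the same numbers.

\subsection{The main result}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{average} and Fubini's theorem, the coefficient of $q^ne_\mu$ in
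$I_{\Delta,r}(\tau,F)$ is $\int F\,\omega_{\Delta,r}(n,\mu,v)$. Hence
$\deg\widehat\phi_{\Delta,r}(\tau)=I_{\Delta,r}(\tau,1)=0$ by Corollary \ref{cor}.

Now apply \eqref{pair} to $\widehat{\mathcal Z}_{\Delta,r}(n,\mu,v)$. The
discriminant of an elliptic curve over any base is invertible, so $\eta^{24}$
trivializes $\omega_N^{12}$ on $\mathcal Y_0(N)$. CM points have integral
$j$-invariant, so $\mathcal Z_{\Delta,r}(n,\mu)$ is supported in
$\mathcal Y_0(N)$. The first term of \eqref{pair} is therefore zero at every prime.
The second term is zero by Theorem \ref{green} and Definition \ref{def}. Thus, by
Corollary \ref{cor},
\[
\langle\widehat\phi_{\Delta,r}(\tau),\widehat\omega_N\rangle
=-\frac1{12}I_{\Delta,r}(\tau,\log\|\eta^{24}\|)
=\frac\kappa{\varphi(N)}\,\mathcal E_L(\tau,1),
\]
and \eqref{kappa} completes the proof.
\end{proof}

\subsection{Comparison with the statement of Du and Yang}

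\begin{proposition}\label{compare}
The value of
$\langle\widehat{\mathcal Z}_{\Delta,r}(n,\mu,v),\widehat\omega_N\rangle$ given by
\eqref{pair} is the same for all products
$f=\prod_{\ell\mid N}\eta(\ell z)^{24a_\ell}$, $a_\ell\in\Z$, of nonzero weight.
These include the form $\Delta_N$ of \cite{DY2}.
\end{proposition}

\begin{proof}
The cusp term vanishes as before. With $F=\log\|\eta^{24}\|$, the function
$\log\|f\|$ differs from $\sum_\ell a_\ell F\circ W_\ell$ by a constant. By
\eqref{AL} and Corollary \ref{cor}, its lift is
$\sum_\ell a_\ell I_{\Delta,r_\ell}(\tau,F)=\frac k{12}I_{\Delta,r}(\tau,F)$.

For the finite term we follow \cite[Proposition 5.3]{DY2}. The divisor of $f$ is
supported on the cusps and the fibres above $p\mid N$. Each such fibre is the sum
of two components, which $W_N$ interchanges. The map $w\mapsto-W_NwW_N^{-1}$
preserves $L_{r\mu}[\Delta n]$ and $\chi_\Delta$, so $W_N$ fixes
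$\mathcal Z_{\Delta,r}(n,\mu)$. Its intersection numbers with the two components
are therefore equal. Their sum is zero because its degree is zero.
\end{proof}

\begin{remark}\label{rem:const}
The form $\eta^{24}$ has order $\ell$ at the cusp of width $\ell$. If the term
$-2\kappa\delta_{n,0}$ is omitted from Definition \ref{def}, as in \cite{DY2}, then
\eqref{pair} shows that the pairing equals
\[
\frac\kappa{\varphi(N)}\,\mathcal E_L(\tau,1)
+\frac\kappa{12}\prod_{p\mid N}(p+1)\;e_0 .
\]
So the correction is necessary. For $N=1$ this can also be seen directly. The
function $\Xi_{\Delta,r}(0,0,v)$ is the sum over
$\Gamma_\infty\backslash\SL_2(\Z)$ of translates of a function of $y/\sqrt v$.
Hence $\frac1{8\pi}\int\Xi_{\Delta,r}(0,0,v)\,y^{-2}dx\,dy$, which is its pairing
with $\widehat\omega_1$, is a multiple of $v^{-1/2}$. But $\mathcal E_L(\tau,1)$ is
then Zagier's Eisenstein series, whose constant term is
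$-\frac1{12}+\frac1{4\pi\sqrt v}$.
\end{remark}

\end{document}
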